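\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acent}{\A_{\infty}\cap\A'}
\newcommand{\cp}{\A\times_{\alpha}G}

\title{A short proof that Rokhlin actions preserve $\D$-absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirshberg and Winter proved that absorption of a strongly self-absorbing
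$C^*$-algebra passes to crossed products by Rokhlin actions of compact
groups, of $\Z$ and of $\R$, and that approximate divisibility does so
for compact groups. We give a short proof of their theorem.
Automorphisms and flows are handled by the same formula, which
interpolates linearly along a finite chain of $*$-homomorphisms whose
length does not depend on the action.
\end{abstract}
\maketitle

\section{Introduction}

A separable unital $C^*$-algebra $\D\not\cong\mathbb{C}$ is
\emph{strongly self-absorbing} (\cite{TW}) if some isomorphism
$\D\to\D\otimes\D$ is a pointwise limit of unitary conjugates of
$d\mapsto d\otimes 1$. Such algebras are nuclear
(\cite[1.5, 1.6]{TW}). They include the Jiang--Su algebra $\mathcal{Z}$,
the Cuntz algebras $\mathcal{O}_2$ and $\mathcal{O}_\infty$, and the UHF
algebras of infinite type. A $C^*$-algebra $\A$ is \emph{$\D$-absorbing}
if $\A\cong\A\otimes\D$. This property can be lost on passing to a
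crossed product, but Hirshberg and Winter showed that a Rokhlin
condition prevents this. The aim of this note is a simpler proof of
their result.

\begin{Thm}[{\cite[Theorem 1.1]{HW}}]\label{main}
Let $G$ be $\Z$, $\R$ or a second countable compact Hausdorff group, and
let $\alpha$ be a strongly continuous action of $G$ with the Rokhlin
property on a separable unital $C^*$-algebra $\A$. Let $\D$ be strongly
self-absorbing.
\begin{enumerate}
\item For compact $G$, each of $\D$-absorption and approximate
divisibility passes from $\A$ to $\cp$.
\item For $G=\Z$ or $G=\R$, and $K_1$-injective $\D$, $\D$-absorption
passes from $\A$ to $\cp$.
\end{enumerate}
\end{Thm}

The definitions are those of \cite{HW} and are recalled below.
$K_1$-injectivity is now known to be automatic (\cite{W}). The compact
case was revisited in \cite{G,BS}. The absorption statements have been
extended to finite Rokhlin dimension with commuting towers, first for
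$\mathcal{Z}$ in \cite{HWZ} and then for general $\D$ in
\cite{HSWW,SWZ,S,CFW}. These extensions call for further tools, such as
commuting order zero maps, box spaces, or the theory of strongly
self-absorbing actions.

The substance of the theorem is part (2), which we prove as follows. We
join an almost central unital $*$-homomorphism $\psi_0:\D\to\A$ to
$\psi_N=\alpha_{-M}\circ\psi_0$ in $N$ small steps through maps of the
same kind, with $N$ independent of $M$. Linear interpolation gives maps
$\psi_t$, and
\[
s\longmapsto\alpha_s\bigl(\psi_{Ns/M}(d)\bigr)
\]
is then a function on $G/M\Z$ which is almost invariant when $M$ is
large. The Rokhlin property carries it into the crossed product.

Several of the ingredients are known. From \cite{HW} we take the formula
for compact groups, the idea of spreading a homotopy to the half-flip
over a long period with the help of an auxiliary copy of $\D$, and the
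use of a line segment to close up a path. Our way of comparing two
copies of $\D$ is adapted from the proof of \cite[Corollary 1.12]{TW};
see also the patching argument in \cite[Section 4]{HRW}. The formulation
of Rokhlin properties through equivariant maps is as in
\cite{BS,HSWW,CFW}.

The simplification lies in separating the homotopy from the dynamics.
The chain (Lemma \ref{chain}) consists of finitely many exact
$*$-homomorphisms and involves just one automorphism. Consequently the
expectations, approximate unitaries and estimates of
\cite[Lemmas 5.3, 5.4]{HW} are not needed, nor is a separate argument for
$\Z$ with its reindexing lemmas. In addition, we measure invariance by an
integral, so that continuity of the action on sequence algebras plays no
role. We quote three results, none of which concerns group actions:
Theorem \ref{criterion}, the Choi--Effros lifting theorem, and
\cite[Proposition 1.13]{TW}.

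\section{Central sequences in the crossed product}

\begin{Not}
For a $C^*$-algebra $\E$, we write $\M(\E)$ for the multiplier algebra
and $\E_\infty=\ell^\infty(\N,\E)/c_0(\N,\E)$, with
$\E\subseteq\E_\infty$ as the constant sequences. We abbreviate ``unital
completely positive'' to u.c.p. Throughout, $\A$ is separable and
unital, and $\alpha$ is a strongly continuous action on $\A$ of a second
countable locally compact Hausdorff group $G$. In particular, $\cp$ is
separable. The induced action on $\A_\infty$ is $\bar\alpha$. For a
compact $G$-space $X$, we let $G$ act on $C(X)$ by translation and on
$C(X,\A)=C(X)\otimes\A$ by
\[
(\tilde\alpha_gf)(x)=\alpha_g\bigl(f(g^{-1}x)\bigr).
\]
We call $X$ a \emph{Rokhlin space} for $\alpha$ if there is a unital
equivariant $*$-homomorphism $\kappa:C(X)\to\Acent$.
\end{Not}

\begin{Thm}[{\cite[Theorem 7.2.2]{R}, \cite[Theorem 2.2]{TW}}]
\label{criterion}
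For $\D$ strongly self-absorbing, a separable $C^*$-algebra $\E$ is
$\D$-absorbing exactly when there is a unital $*$-homomorphism
$\D\to\M(\E)_\infty\cap\E'$.
\end{Thm}

We use the Choi--Effros theorem (\cite{CE}) in the following form: if
$\B$ is separable, unital and nuclear, then every u.c.p.\ map
$\B\to\A_\infty$ is represented by a sequence of u.c.p.\ maps $\B\to\A$.
The next lemma serves for all cases of Theorem \ref{main}.

\begin{Lemma}\label{transfer}
Let $\B$ be a separable unital nuclear $C^*$-algebra. Assume that, given
finite sets $B_0\subseteq\B$ and $A_0\subseteq\A$, a compact set
$G_0\subseteq G$ and $\eps>0$, one can find a Rokhlin space $X$ and a
u.c.p.\ map $\varphi:\B\to C(X,\A)$ with
\begin{itemize}
\item[(i)] $\|\varphi(bb')-\varphi(b)\varphi(b')\|<\eps$,
\item[(ii)] $\|[\varphi(b),a]\|<\eps$,
\item[(iii)] $\|\tilde\alpha_g(\varphi(b))-\varphi(b)\|<\eps$
\end{itemize}
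for $b,b'\in B_0$, $a\in A_0$ and $g\in G_0$. Then there is a unital
$*$-homomorphism $\B\to\M(\cp)_\infty\cap(\cp)'$.
\end{Lemma}

\begin{proof}
Take $X$ and $\varphi$ as in the statement. The formula
$\sigma(f\otimes a)=\kappa(f)a$ defines an equivariant $*$-homomorphism
$\sigma:C(X,\A)\to\A_\infty$ which is the identity on $\A$. Represent
$\sigma\circ\varphi$ by u.c.p.\ maps $\eta_k:\B\to\A$. For all large $k$,
the map $\eta_k$ satisfies (i) and (ii). By (iii) and the reverse Fatou
lemma, which applies since the integrands are bounded by $2\|b\|$,
\[
\limsup_{k\to\infty}\int_{G_0}\|\alpha_g(\eta_k(b))-\eta_k(b)\|\,dg
\le\eps|G_0|\qquad(b\in B_0),
\]
where $dg$ and $|\cdot|$ refer to left Haar measure.

Now let $B_0$ and $A_0$ run through increasing sequences with dense
unions, let $G_0$ run through compact sets whose interiors increase to
$G$, and let $\eps(1+|G_0|)\to0$. Choosing a large $k$ at each stage, we
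obtain u.c.p.\ maps $\theta_n:\B\to\A$ which are asymptotically
multiplicative, asymptotically commute with $\A$, and satisfy
\begin{equation}\label{mean}
\int_S\|\alpha_g(\theta_n(b))-\theta_n(b)\|\,dg\longrightarrow0
\qquad(b\in\B,\ S\subseteq G\text{ compact}).
\end{equation}

The unital inclusion $\A\subseteq\M(\cp)$ is given by $(yf)(g)=yf(g)$ and
$(fy)(g)=f(g)\alpha_g(y)$, for $y\in\A$ and $f\in C_c(G,\A)$. Since the
$L^1$-norm dominates the $C^*$-norm,
\[
\|[y,f]\|\le\int_G\|[y,f(g)]\|\,dg
+\int_G\|f(g)\|\,\|\alpha_g(y)-y\|\,dg .
\]
For $y=\theta_n(b)$, the first integral tends to $0$ by dominated
convergence, and the second by \eqref{mean}. As $C_c(G,\A)$ is dense in
$\cp$, the sequence $(\theta_n)$ defines the desired $*$-homomorphism.
\end{proof}

\begin{Rmk}
Although we shall not need this, $(\theta_n)$ also maps $\B$ into the
fixed point algebra of $\Acent$, which is the conclusion of
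\cite[Theorems 4.4, 5.2]{HW}. Indeed, the integrand $\ell_n$ of
\eqref{mean} satisfies $\ell_n(g)\le\ell_n(h)+\ell_n(gh)$, so
$|S|\,\ell_n(g)\le\int_S\ell_n+\int_{gS}\ell_n\to0$ for any compact set
$S$ of positive measure.
\end{Rmk}

\section{Rokhlin actions of compact groups}

\begin{Def}
For compact $G$, the action $\alpha$ has the \emph{Rokhlin property} if
$G$, with left translation, is a Rokhlin space for $\alpha$.
\end{Def}

In \cite{HW}, the map $\kappa$ is also required to be injective, with
values represented by sequences on which $G$ acts continuously. We shall
not use these requirements. As in \cite{HW}, we call a separable
$C^*$-algebra $\E$ \emph{approximately divisible} if
$\M(\E)_\infty\cap\E'$ unitally contains a finite-dimensional
$C^*$-algebra without abelian summands. The argument in this section is
essentially that of \cite[Theorem 3.3]{HW}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
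We are given a unital $*$-homomorphism $\B\to\Acent$, where either
$\B=\D$ (by Theorem \ref{criterion}) or $\B$ is finite-dimensional
without abelian summands. Fix $B_0$, $A_0$ and $\eps$. The set
$K=\bigcup_{x\in G}\alpha_x(A_0)$ is compact. Hence a sufficiently late
term $\psi:\B\to\A$ of a u.c.p.\ lift satisfies (i) of Lemma
\ref{transfer}, and satisfies (ii) for all $a\in K$. Define
$\varphi:\B\to C(G,\A)$ by
\[
\varphi(b)(x)=\alpha_x(\psi(b)).
\]
This u.c.p.\ map satisfies (i) and (ii), and its values are fixed by
$\tilde\alpha$. Lemma \ref{transfer} gives a unital $*$-homomorphism
$\B\to\M(\cp)_\infty\cap(\cp)'$. If $\B=\D$, we conclude by Theorem
\ref{criterion}. In the other case, the image is a quotient of $\B$, so
it is again finite-dimensional without abelian summands.
\end{proof}

\section{Rokhlin actions of $\Z$ and $\R$}

We recall the remaining definitions from \cite{HW}. The one for flows is
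due to Kishimoto (\cite{K}).

\begin{Def}
An action $\alpha$ of $\Z$ has the \emph{Rokhlin property} if, for each
integer $M>0$, there are projections
$e_0,\dots,e_{M-1},f_0,\dots,f_M\in\Acent$ with sum $1$ such that
$\bar\alpha_1(e_i)=e_{i+1}$ and $\bar\alpha_1(f_i)=f_{i+1}$, with indices
read modulo $M$ and $M+1$, respectively.

An action $\alpha$ of $\R$ has the \emph{Rokhlin property} if, for each
$p\in\R$, some unitary $v\in\Acent$ satisfies $\bar\alpha_t(v)=e^{ipt}v$
for all $t\in\R$. (Again we do not need the continuity condition on
representing sequences imposed in \cite{HW}.)
\end{Def}

In the first case, $\Z/M\Z\sqcup\Z/(M+1)\Z$ is a Rokhlin space for every
integer $M>0$. In the second, $\R/M\Z$ is a Rokhlin space for every real
$M>0$: take $p=-2\pi/M$ and send the function $s\mapsto e^{2\pi is/M}$
to $v$.

For the rest of the section, $\D$ is strongly self-absorbing and
$K_1$-injective, and $\A$ is $\D$-absorbing. We shall deduce Theorem
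\ref{main}(2) from the following statement, in which no Rokhlin property
is assumed.

\begin{Thm}\label{periodic}
Let $G=\Z$ or $G=\R$. Let $F\subseteq\D$ and $A_0\subseteq\A$ be finite,
let $G_0\subseteq G$ be compact, and let $\eps>0$. For every sufficiently
large $M\in G$, there is a u.c.p.\ map $\varphi_M:\D\to C(G/M\Z,\A)$
satisfying \textup{(i)--(iii)} of Lemma \ref{transfer} with $B_0=F$.
\end{Thm}

The proof needs one lemma. An \emph{$(F,\eps)$-chain} in a unital
$C^*$-algebra $\E$ is a finite list of unital $*$-homomorphisms
$\D\to\E$ in which consecutive terms differ by less than $\eps$ at each
element of $F$. Composing such a chain with a unital $*$-homomorphism
gives another one.

\begin{Lemma}\label{chain}
Let $F\subseteq\D$ be finite and let $\eps>0$. There is an integer
$N\ge1$ such that, for every $\beta\in\aut(\A)$ and every compact
$K\subseteq\A$, there is an $(F,\eps)$-chain $\psi_0,\dots,\psi_N$ in
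$\A$ with $\psi_N=\beta\circ\psi_0$ and
\begin{equation}\label{central}
\|[\psi_i(d),a]\|<\eps\qquad(0\le i\le N,\ d\in F,\ a\in K).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{A chain in $\D\otimes\D$.} By \cite[Proposition 1.13]{TW}, the flip
on $\D\otimes\D$ is a pointwise limit of inner automorphisms given by
unitaries homotopic to $1$. (This is the only use of $K_1$-injectivity.)
Pick such a unitary $w$ with $\|w(1\otimes d)w^*-d\otimes1\|<\eps$ for
$d\in F$. Conjugate $d\mapsto1\otimes d$ by closely spaced unitaries on a
path from $1$ to $w$, and append the map $d\mapsto d\otimes1$. This gives
an $(F,\eps)$-chain $\gamma_0,\dots,\gamma_m$ in $\D\otimes\D$ with
\[
\gamma_0(d)=1\otimes d,\qquad\gamma_m(d)=d\otimes1 .
\]
Set $N=2m+2$. Now let $\beta$ and $K$ be given.

\emph{A chain in $\A\otimes\D$.} There are unital $*$-homomorphisms
$\rho_k:\A\otimes\D\to\A$ with
\[
\rho_k(a\otimes1)\longrightarrow a\qquad(a\in\A).
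\]
To see this, take an isomorphism $\mu:\D\to\D\otimes\D$ and unitaries
$u_k$ with $u_k(d\otimes1)u_k^*\to\mu(d)$ for all $d$, write
$\A=\A_1\otimes\D$, and put
$\rho_k=\id_{\A_1}\otimes(\mu^{-1}\circ\mathrm{Ad}\,u_k)$.

Let $j_k(d)=\rho_k(1\otimes d)$. Since $j_k(d)$ commutes with
$\rho_k(a\otimes1)$, we have $[j_k(d),a]\to0$ for all $a\in\A$.
Approximating by sums of elementary tensors, we get
\[
[(j_k\otimes\id_\D)(y),a\otimes1]\longrightarrow0
\qquad(y\in\D\otimes\D,\ a\in\A).
\]
The same holds with $\beta j_k$ in place of $j_k$. For fixed $y$, the
convergence is uniform in $a\in K$, as $K$ is compact. Let
$\chi_1,\dots,\chi_{N-1}$ be the $(F,\eps)$-chain
\[
(j_k\otimes\id)\gamma_m,\ \dots,\
(j_k\otimes\id)\gamma_0=(\beta j_k\otimes\id)\gamma_0,\ \dots,\
(\beta j_k\otimes\id)\gamma_m ,
\]
whose middle term is $d\mapsto1\otimes d$. There are only finitely many
elements $y=\gamma_i(d)$ with $d\in F$, so we may fix $k$ such that
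\begin{equation}\label{upstairs}
\max_{a\in K}\|[\chi_i(d),a\otimes1]\|<\eps\qquad(0<i<N,\ d\in F).
\end{equation}

\emph{A chain in $\A$.} Put $\psi_0=j_k$ and $\psi_N=\beta j_k$. Then
$\chi_1(d)=\psi_0(d)\otimes1$ and $\chi_{N-1}(d)=\psi_N(d)\otimes1$, so
\eqref{upstairs} gives \eqref{central} for $i=0$ and $i=N$. For $0<i<N$,
put $\psi_i=\rho_l\circ\chi_i$, with $l$ to be chosen. As $l\to\infty$,
we have $\psi_1\to\psi_0$ and $\psi_{N-1}\to\psi_N$ pointwise. Thus
$\psi_0,\dots,\psi_N$ is an $(F,\eps)$-chain for large $l$. Finally, for
$0<i<N$,
\[
\|[\psi_i(d),a]\|\le\|[\chi_i(d),a\otimes1]\|
+2\|d\|\,\|\rho_l(a\otimes1)-a\| .
\]
The last term tends to $0$ uniformly on $K$, so \eqref{central} holds for
large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
We may assume that $\eps\le1$. Take $N$ from Lemma \ref{chain}, and let
$M\in G$ be any positive number with
\begin{equation}\label{slow}
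2N|g|\,\|d\|/M<\eps\qquad(g\in G_0,\ d\in F).
\end{equation}
Apply the lemma with
\[
\beta=\alpha_{-M},\qquad
K=\{\alpha_{-s}(a)\mid a\in A_0,\ s\in G\cap[0,M]\}.
\]
Extend the chain to all $i\in\Z$ by
$\psi_{i+N}=\alpha_{-M}\circ\psi_i$, and then to real indices by
\[
\psi_{i+\lambda}=(1-\lambda)\psi_i+\lambda\psi_{i+1}
\qquad(0\le\lambda\le1).
\]
Each $\psi_t$ is u.c.p., we have $\psi_{t+N}=\alpha_{-M}\circ\psi_t$, and
$t\mapsto\psi_t(d)$ is Lipschitz with constant $2\|d\|$. Therefore
\[
\varphi_M(d)(s)=\alpha_s\bigl(\psi_{Ns/M}(d)\bigr)\qquad(s\in G)
\]
is continuous and $M$-periodic in $s$, and defines a u.c.p.\ map
$\varphi_M:\D\to C(G/M\Z,\A)$.

Let $d,d'\in F$, $a\in A_0$ and $g\in G_0$. By periodicity, it suffices
to check the three conditions at points $s$ of the compact set
$G\cap[0,M]$. Write $t=Ns/M=i+\lambda$ with $0\le i<N$ and
$0\le\lambda\le1$.

(i) Since $\psi_i$ and $\psi_{i+1}$ are multiplicative,
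\[
\psi_t(dd')-\psi_t(d)\psi_t(d')
=\lambda(1-\lambda)\bigl(\psi_{i+1}(d)-\psi_i(d)\bigr)
\bigl(\psi_{i+1}(d')-\psi_i(d')\bigr).
\]
This has norm at most $\eps^2/4<\eps$, as does its image under
$\alpha_s$.

(ii) By \eqref{central} and convexity,
$\|[\varphi_M(d)(s),a]\|=\|[\psi_t(d),\alpha_{-s}(a)]\|<\eps$.

(iii) By the Lipschitz bound and \eqref{slow},
\[
\|\alpha_g(\varphi_M(d)(s-g))-\varphi_M(d)(s)\|
=\|\psi_{t-Ng/M}(d)-\psi_t(d)\|<\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Theorem \ref{periodic} verifies the hypothesis of Lemma \ref{transfer}
for $\B=\D$. With $M$ large, take $X=\R/M\Z$ and $\varphi=\varphi_M$ if
$G=\R$, and take $X=\Z/M\Z\sqcup\Z/(M+1)\Z$ and
$\varphi=\varphi_M\oplus\varphi_{M+1}$ if $G=\Z$. By Lemma
\ref{transfer} and Theorem \ref{criterion}, $\cp$ is $\D$-absorbing.
\end{proof}

\end{document}
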